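\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\sha{{\cal A}}
\def\shf{{\cal F}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Probabilistic representation of irregular porous media type
equations by time change: existence and pathwise uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Summary:} We study the equation $\partial_t u=L\beta(u)$, where $L$
is the forward generator of a Markov process $X$ with a subinvariant
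measure. The coefficient $\beta$ is any nondecreasing function with
$\beta(0+)=0$, and the initial condition is any probability density. We
prove that the solution is always the family of marginal densities of $X$
run with a clock of speed $\beta(u)/u$. If $X$ is symmetric, this clock is
pathwise unique and consists of stopping times of $X$. For Brownian motion
this removes the side conditions from the existence theorem of Barbu,
R\"ockner and Russo, and shows that the representing martingale is a
function of its Dambis--Dubins--Schwarz Brownian motion.

{\bf Key words}: degenerate porous media type equation, probabilistic
representation, random time change, pathwise uniqueness.

{\bf 2020 AMS-classification}: 60H30, 60J25, 60G40, 35K65, 47H20.

{\bf Actual version:} December 2026

\section{Introduction}

This paper gives a microscopic description of the equation
\begin{equation}\label{PME}
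\partial_t u=L\eta,\qquad \eta\in\beta(u),\qquad u(0,\cdot)=u_0,
\end{equation}
where $L$ is the operator governing the densities of a Markov process $X$.
The model case is Brownian motion, for which $L=\frac12\Delta$. The
following is in force throughout.

\begin{Assumption}\label{A}
\leavevmode
\begin{itemize}
\item $X$ is a Borel right process with lifetime $\zeta$ on a Lusin metric
space $E$, and $m$ is a $\sigma$-finite measure with
$\int\P_x(X_s\in B)\,m(dx)\le m(B)$ for all $s\ge0$ and all Borel sets $B$.
\item $\beta:\R_+\to\R_+$ is nondecreasing and $\beta(0+)=0$. We fill its
jumps and regard it as a graph.
\item $u_0$ is a probability density with respect to $m$.
\end{itemize}
\end{Assumption}

We call $X$ {\bf symmetric} if its transition operators are symmetric in
$L^2(m)$. The solution $(u,\eta)$ of \eqref{PME} is the one supplied by the
$L^1$ theory of nonlinear semigroups; its construction is recalled in
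Section 4. We write $u_t=u(t,\cdot)$, $\beta(r)=\Phi^2(r)r$ and
\[ a=\frac{\eta}{u}\,1_{\{u>0\}} . \]

For $L=\frac12\Delta$, a probabilistic representation of \eqref{PME} is a
weak solution of
\begin{equation}\label{SDE}
Y_t=Y_0+\int_0^t\sqrt{a(r,Y_r)}\,dW_r,\qquad {\rm Law}(Y_t)=u_t\,dx .
\end{equation}
Suppose that $E=\R$ and that $\Phi$ and $u_0$ are bounded. Blanchard,
R\"ockner and Russo \cite{BRR10} solved \eqref{SDE} when $\Phi$ is bounded
away from zero. Barbu, R\"ockner and Russo \cite[Theorem 5.4]{BRR11} treated
the degenerate case $\Phi(0+)=0$. They obtained existence if $u_0$ has
locally bounded variation, or if $\beta$ is strictly increasing after some
zero, and they left uniqueness open.

A solution of \eqref{SDE} is a Brownian motion run with a random clock. In
this form the problem makes sense for every $X$. We start $X$ with the law
$u_0m$ and look for $Y_t=X_{A_t}$, where
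\begin{equation}\label{TC}
\left\{
\begin{array}{l}
A_t=\displaystyle\int_0^t a(r,X_{A_r})\,dr,\\[3mm]
\P(X_{A_t}\in dx)=u_t(x)\,m(dx)\quad\text{on }E .
\end{array}\right.
\end{equation}
The particle is removed when the clock reaches $\zeta\le\infty$, which
accounts for a possible loss of mass. The analogue of a weak solution is a
clock made of randomized stopping times (Definition \ref{Drand}). The
analogue of a strong solution is a clock made of stopping times of the
natural filtration of $X$. Our main result is the following.

\begin{theo}\label{main}
Let Assumption \ref{A} hold and let $T>0$.
\begin{enumerate}
\item Equation \eqref{TC} has a solution $(A_t)_{t<T}$ made of randomized
stopping times.
\item If $X$ is symmetric, then \eqref{TC} has a solution $A$ made of
stopping times of $X$, and every solution made of randomized stopping times
coincides with $A$ almost surely.
\end{enumerate}
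\end{theo}

\begin{cor}\label{CBM}
Let $E=\R^d$, $m=dx$ and $L=\frac12\Delta$. Suppose that $\int u_t\,dx=1$
for $t<T$; this is necessary for \eqref{SDE}, and it holds whenever $\Phi$
is bounded. Then \eqref{SDE} has a weak solution on $[0,T[$, which is unique
in law. Every solution has the form $Y_t=B_{A_t}$, where $B$ is its
Dambis--Dubins--Schwarz Brownian motion and $A$ is the functional of $B$
given by Theorem \ref{main}.
\end{cor}

No continuity, strict monotonicity or growth is required of $\beta$, and
$u_0$ is only integrable. Part 2 covers Brownian motion on manifolds and
fractals, reflected or absorbed Brownian motion, symmetric L\'evy processes,
reversible chains, and the Ornstein--Uhlenbeck process on Wiener space.
Part 1 covers in addition, for instance, every L\'evy process.

Let us compare this with earlier work. Representations of this kind
originate with McKean \cite{McK}; see \cite{BCRV} for powers $\beta$ and
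\cite{BIR} for a recent survey. The method of \cite{BRR10,BRR11} was
extended to some unbounded data in \cite{BCR}, and to the half-line in
\cite{CR}. Barbu and R\"ockner \cite{BR20} then used the superposition
principle \cite{Fig,Tre}, which yields a weak solution of \eqref{SDE} in
$\R^d$ as soon as $\eta$ is integrable. Versions of that principle for other
generators \cite{KS98,RXZ} rest on a suitable algebra of test functions,
and the fractional Laplacian is treated in this way in \cite{BR24}. For
bounded $u$ and $\Phi$, uniqueness in law can be derived from the linear
uniqueness theorem of \cite{BRR10}; see \cite{BR23} for degenerate equations
with a drift. Under the hypotheses of \cite{BRR11}, the statements in law in
Corollary \ref{CBM} are therefore within reach of known results.

Pathwise results have needed regularity of the coefficient. Grube
\cite{Gr1,Gr2} constructs solutions which are strong with respect to $W$,
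using Sobolev regularity in space. D\"oring, Gonon, Pr\"omel and Reichmann
\cite{DGPR} solve linear time change equations for Feller processes, using
regularity in time. In our setting $a$ is merely measurable. To our
knowledge, part 1 of Theorem \ref{main} is new in this generality, and
part 2 is new already for Brownian motion on the line.

The proof has three ingredients.
\begin{enumerate}
\item Each time step of \eqref{PME} is realized by stopping $X$ at a
position dependent rate, in the spirit of Rost's embedding theorem
\cite{Ro}. We pass to the limit in the clocks, keeping the path of $X$
fixed, by the compactness theorem of Baxter and Chacon \cite{BC}. A maximal
inequality for $U_T=\int_0^T\eta_t\,dt$ shows that no mass is lost in this
limit.
\item The minimum and the maximum of two clocks solve the same equation.
This device is classical for one-dimensional equations, and the passage from
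weak to strong uniqueness for time changes goes back to Kurtz \cite{Ku}; see
also \cite[Chapter 6]{EK}. We combine it with the $H^{-1}$ method of
\cite{BrC,BRR10}.
\item That method needs $u\eta$ to be integrable, which can fail for
$u_0\in L^1$. We prove the universal bound
$\int_0^T\!\int u\eta\,e^{-U_T}\,dm\,dt\le1$, and we show that $U_T$ is
locally bounded along the paths of $X$. The argument can then be localized.
\end{enumerate}

\begin{rem}
(i) As in \cite{BRR11}, a representation is attached to the given solution
of \eqref{PME}, and uniqueness is meant in this sense. We do not know
whether symmetry can be dropped from part 2.

(ii) Our solution is strong with respect to $X$. We do not claim that it is
strong with respect to $W$ in \eqref{SDE}. If $\beta$ has a plateau, the
equation on a circle has stationary solutions for which $\sqrt a$ is as
rough as one likes. Barlow \cite{Ba} showed that even continuous positive
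coefficients need not give strong solutions of It\^o equations.
\end{rem}

Section 2 fixes the framework. Section 3 deals with the elliptic equation
behind one time step and with its probabilistic meaning. In Section 4 we
construct $(u,\eta)$ and prove the three estimates mentioned above. Section
5 contains the proofs of Theorem \ref{main} and Corollary \ref{CBM}, and a
stability result for the clock.

\section{Preliminaries}

We adjoin an isolated cemetery $\partial$ to $E$ and put $X_s=\partial$ for
$\zeta\le s\le\infty$. Functions on $E$ vanish at $\partial$. We write
$L^p=L^p(E,m)$, with norm $\norm\cdot_p$, and $\br{f,g}=\int fg\,dm$. The
symbol $\iint$ stands for the integral over $]0,T[\times E$ with respect to
$dt\,dm$.

For $f\in L^1$, $f\ge0$, let $Q_sf$ be the density of $X_s$ when $X_0$ has
distribution $fm$. By Assumption \ref{A}, $(Q_s)$ is a positive contraction
semigroup on every $L^p$, adjoint to the transition semigroup. The latter is
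strongly continuous on $L^2$, because bounded functions which are right
continuous along the paths are dense there. Hence $(Q_s)$ is strongly
continuous on $L^2$ and, by Scheff\'e's lemma, on $L^1$. We denote by
$(L,D(L))$ its generator on $L^1$ and set $L_\lambda=L-\lambda$. Note that
$\int Lw\,dm\le0$ for nonnegative $w\in D(L)$.

The next lemma follows Garsia's proof of the maximal ergodic lemma
\cite{Ga}.

\begin{lemma}\label{Hopf}
Let $w_0,\dots,w_k\in D(L)$ and $c_0,\dots,c_k\ge0$, with $w_0=0$ and
$c_0=0$. Put $Z=\max_j(w_j-c_j)$, and let $B_0,\dots,B_k$ be a partition of
$E$ such that $Z=w_j-c_j$ on $B_j$. Then for every $\lambda\ge0$
\[ \sum_{j=1}^k\int_{B_j}L_\lambda w_j\,dm\le0 . \]
\end{lemma}

\begin{proof}
We have $0\le Z\in L^1$ and $Q_s(w_j-Z)\le c_j$. Hence
$Q_sw_j-w_j\le Q_sZ-Z$ on $B_j$, for $0\le j\le k$. Integrate, sum over
$j$, use $\int(Q_sZ-Z)\,dm\le0$, divide by $s$ and let $s\to0$. This proves
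the claim for $\lambda=0$. The general case follows because $w_j\ge0$ on
$B_j$.
\end{proof}

Let $\P=\int\P_x\,u_0(x)m(dx)$. Let $(\shf_s)$ be the usual augmentation of
the natural filtration of $X$, and $\shf=\shf_\infty$. An {\bf extension} is
a probability space together with a measure preserving map into
$(\Omega,\shf,\P)$. We use the symbols $\P$ and $\E$ on extensions too.

\begin{defi}\label{Drand}
A random variable $S\in[0,\infty]$ on an extension is a {\bf randomized
stopping time} if $\P(S<s\,|\,\shf)$ is $\shf_s$-measurable for every $s$.
\end{defi}

Any stopping time of a filtration in which $X$ is Markov has this property.
The quantiles of the conditional law of $S$ given $\shf$ are
$(\shf_s)$-stopping times. Averaging over them gives the strong Markov
property
\begin{equation}\label{SM}
\E\big[H_S\,\Theta(X_{S+\cdot});\,S<\infty\big]
=\E\big[H_S\,\E_{X_S}\Theta(X);\,S<\infty\big]
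\end{equation}
for nonnegative $(\shf_s)$-optional $H$ and nonnegative path functionals
$\Theta$.

Let $\sha$ be the set of nondecreasing, left continuous functions
$\alpha:[0,T[\to[0,\infty]$ with $\alpha_0=0$, equipped with a.e.\
convergence. It is compact and metrizable by Helly's theorem. We call
$\Xi:\Omega\times\sha\to\R$ an {\bf integrand} if it is bounded,
$\shf$-measurable in $\omega$ and continuous in $\alpha$, and we omit
$\omega$ from the notation. We shall use the compactness theorem for stable
convergence \cite{BC,JM} in the following form.

\begin{lemma}\label{stable}
Let $A^n$ be $\sha$-valued random variables on extensions. There are a
subsequence and an $\sha$-valued random variable $A$ on an extension such
that $\E\,\Xi(A^n)\to\E\,\Xi(A)$ for every integrand $\Xi$.
\end{lemma}

\section{The elliptic equation and its stopping rule}

In this section $\lambda>0$. We extend $\beta$ to an odd maximal monotone
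graph on $\R$, and write $\beta^+(R)=\max\beta(R)$.

\begin{prop}\label{ell}
For $h>0$ and $f\in L^1$ there is a unique pair $(v,w)\in L^1\times D(L)$
with
\begin{equation}\label{EE}
v-hL_\lambda w=f,\qquad w\in\beta(v)\ \text{a.e.}
\end{equation}
It has the following properties.
\begin{enumerate}
\item The map $f\mapsto v$ is a contraction of $L^1$, and $v,w$ are
nondecreasing in $f$. For $f\ge0$ they are nonnegative and nonincreasing in
$\lambda$.
\item If $0\le f\in L^1\cap L^\infty$, then $\norm v_p\le\norm f_p$ for
$p=1,2,\infty$, and $v\to f$ in $L^1$ as $h\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
The operator $N=-hL_\lambda$ is densely defined and m-accretive in $L^1$,
has a sub-Markov resolvent, and satisfies
$\norm{Nw}_1\ge h\lambda\norm w_1$. For such operators Brezis and Strauss
\cite[Theorem 1]{BS} solve $Nw+\gamma(w)\ni f$ for every $f\in L^1$ and
every maximal monotone graph $\gamma$ with $0\in\gamma(0)$. Take
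$\gamma=\beta^{-1}$. The remaining assertions are standard as well, and we
include the short argument.

Let $(v',w')$ correspond to $f'$, and let $B=\{v>v'\}\cup\{w>w'\}$. On $B$
both differences are nonnegative. Lemma \ref{Hopf} gives
$\int_BL(w-w')\,dm\le0$, so
\[ \norm{(v-v')^+}_1+h\lambda\norm{(w-w')^+}_1\le\norm{(f-f')^+}_1 . \]
This yields uniqueness, contraction and monotonicity in $f$. If $f\ge0$ and
$\lambda'\le\lambda$, then $v-hL_{\lambda'}w\le f$, which gives monotonicity
in $\lambda$.

For $R>0$, apply Lemma \ref{Hopf} with $c_1=\beta^+(R)$ and
$B_1=\{v>R\}$. We get $\norm{(v-R)^+}_1\le\norm{(f-R)^+}_1$, and the norm
bounds follow. In particular $(\lambda-L)^{-1}(f-v)=hw\to0$ uniformly as
$h\to0$. The resolvent is injective on $L^2$, so $v\to f$ weakly in $L^2$.
The norm bounds turn this into strong convergence in $L^2$, and then in
$L^1$.
\end{proof}

For a bounded Borel function $q\ge0$, let $R_q=(q-L_\lambda)^{-1}$ on
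$L^1$. This operator is positive, decreases with $q$, and satisfies
\begin{equation}\label{mass}
\norm{qR_qf}_1+\lambda\norm{R_qf}_1\le\norm f_1 .
\end{equation}

\begin{lemma}\label{rate}
Let $f,v\in L^1$ and $H\in D(L)$ be nonnegative, with $v-L_\lambda H=f$. Put
$q_N=\min(v/H,N)$ on $\{H>0\}$ and $q_N=N$ on $\{H=0\}$. Then, as
$N\to\infty$,
\[ R_{q_N}f\to H\quad\text{and}\quad q_NR_{q_N}f\to v\qquad\text{in }L^1 .\]
\end{lemma}

\begin{proof}
The function $r_N=v-q_NH=(v-NH)^+$ tends to $r=v1_{\{H=0\}}$ in $L^1$. Since
$f=(q_N-L_\lambda)H+r_N$, we have
\[ R_{q_N}f=H+R_{q_N}r_N,\qquad q_NR_{q_N}f=v-r_N+q_NR_{q_N}r_N . \]
By \eqref{mass}, it suffices to show that $q_NR_{q_N}r\to r$ and
$R_{q_N}r\to0$. Now
\[ q_NR_{q_N}r\ \ge\ 1_{\{H=0\}}\,N(N-L_\lambda)^{-1}r, \]
and the right-hand side tends to $r$ in $L^1$. Together with \eqref{mass}
applied to $r$, this gives both limits.
\end{proof}

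\begin{rem}\label{step}
Let $\varrho_s=\kappa(X_0)e^{-\lambda s}$ with $0\le\kappa\le1$, and let $S$
be a randomized stopping time with $\E[\varrho_S;X_S\in\cdot\,]=fm$ on $E$.
Take an independent standard exponential variable ${\bf e}$ and set
\[ S'=\inf\Big\{s\ge S:\ \int_S^sq(X_r)\,dr\ge{\bf e}\Big\},
\qquad \inf\emptyset=\infty . \]
By \eqref{SM} and the Feynman--Kac formula, we have on $E$
\begin{equation}\label{FK}
\E\int_S^{S'}\varrho_s1_{\{X_s\in\cdot\}}\,ds=(R_qf)\,m,\qquad
\E[\varrho_{S'};X_{S'}\in\cdot\,]=(qR_qf)\,m .
\end{equation}
Given $X$ and $S$, the time $S'$ has hazard rate $q(X_s)$ after $S$. So for
a bounded measurable $\xi$ on $\R_+$, which may depend on $X$, the variable
\begin{equation}\label{comp}
\xi(S')1_{\{S'<\infty\}}-\int_S^{S'}\xi(s)\,q(X_s)\,ds
\end{equation}
has conditional mean zero and conditional variance at most $\sup\xi^2$.
\end{rem}

\section{Estimates for the porous media type equation}

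We construct the solution by adding an absorption term and letting it
vanish, as in \cite{CP}. For $n\ge1$, consider the implicit scheme
\begin{equation}\label{scheme}
v_j-hL_{1/n}w_j=v_{j-1},\qquad w_j\in\beta(v_j),\qquad v_0=u_0\wedge n,
\end{equation}
and the step functions equal to $v_j$, respectively $w_j$, on
$](j-1)h,jh]$.

\begin{prop}\label{sol}
As $h\to0$, the first step function converges in $L^1$, locally uniformly in
time, and the second converges weakly$^*$ in $L^\infty$. The limits $u^n$
and $\eta^n$ are bounded and nonnegative, $u^n\in C(\R_+;L^1)$,
$\norm{u^n_t}_1\le1$, and $\eta^n\in\beta(u^n)$ a.e. Moreover
\begin{equation}\label{En}
U^n_t:=\int_0^t\eta^n_r\,dr\in D(L),\qquad u^n_t=u_0\wedge n+L_{1/n}U^n_t .
\end{equation}
The sequences $u^n$ and $\eta^n$ increase with $n$. Their limits satisfy
$u\in C(\R_+;L^1)$, $\norm{u_t}_1\le1$, and $\eta\in\beta(u)$ a.e.
\end{prop}

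\begin{proof}
By Proposition \ref{ell}, the operator $-L_{1/n}\beta$ is m-accretive in
$L^1$, and $u_0\wedge n$ lies in the closure of its domain. By the
Crandall--Liggett theorem \cite{CL}, the scheme converges to a trajectory
$u^n$ of a continuous contraction semigroup. We have $0\le v_j\le n$,
$0\le w_j\le\beta^+(n)$ and
\[ h\sum_{j\le k}w_j=(\tfrac1n-L)^{-1}(v_0-v_k). \]
This gives the weak$^*$ convergence and \eqref{En}. For each point $(r,b)$
of the graph of $\beta$, the inequality $(v_j-r)(w_j-b)\ge0$ passes to the
limit. Hence $\eta^n\in\beta(u^n)$ by maximality.

Monotonicity in $n$ follows from Proposition \ref{ell} by induction on $j$.
The limit $u$ is finite a.e.\ and the graph of $\beta$ is closed and locally
bounded, so $\eta\in\beta(u)$. Finally, the contraction property and
$\norm{u_h}_1\le1$ give
\[ \norm{u_{t+h}-u_t}_1\le\norm{u_h-u_0}_1\le2\norm{(u_0-u_h)^+}_1
\le2\norm{u_0-u^n_h}_1 . \]
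Letting $h\to0$ and then $n\to\infty$ proves continuity.
\end{proof}

We call $(u,\eta)$ {\bf the solution} of \eqref{PME} and put
$U_t=\int_0^t\eta_r\,dr$. We fix finite Borel versions with $\eta=0$ on
$\{u=0\}$, so that $\eta=au$. Our first estimate is a maximal inequality.

\begin{prop}\label{weak}
For all $t,R>0$ we have $m\big(U_t>t\beta^+(R)\big)\le1/R$. In particular
$U_t<\infty$ a.e.
\end{prop}

\begin{proof}
Apply Lemma \ref{Hopf} to the partial sums $\Sigma_j=h\sum_{i\le j}w_i$,
$j\le k$, of \eqref{scheme}, with $c_j=jh\beta^+(R)$. Let $B_j$ be the set
where $j$ is the smallest maximizing index. For $j\ge1$ we have
$w_j>\beta^+(R)$ on $B_j$, and hence $v_j>R$ there. Since
$L_{1/n}\Sigma_j=v_j-v_0$, the lemma gives
\[ R\,m(E\setminus B_0)\le\sum_{j\ge1}\int_{B_j}v_j\,dm
\le\int v_0\,dm\le1 . \]
On $B_0$ we have $\Sigma_k\le kh\beta^+(R)$. Let $h=t/k\to0$ and then
$n\to\infty$, using Fatou's lemma.
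\end{proof}

\begin{rem}\label{ident}
(i) Suppose that $U_t\in L^1$, as is the case if $\Phi$ is bounded. Since
$L$ is closed, \eqref{En} gives $U_t\in D(L)$ and $u_t=u_0+LU_t$. If $u_0$
is bounded, so are $u$ and $\eta$. Under the hypotheses of \cite{BRR11},
$(u,\eta)$ is therefore the unique bounded integrable distributional
solution of \cite[Proposition 4.1]{BRR11}.

(ii) For $L=\frac12\Delta$ on $\R^d$, the pair $(u,\eta)$ solves \eqref{PME}
in the sense of distributions for every $\beta$ and $u_0$. Indeed,
integrating \eqref{En} gives $\norm{U^n_t}_1\le n$, so $\Delta U^n_t$ is
bounded in $L^1$. Subtract its Newtonian potential on a ball and apply
Harnack's inequality. Since $U_t<\infty$ a.e., we get
$U_t\in L^1_{\rm loc}$, and we can pass to the limit in \eqref{En}.
\end{rem}

The other two estimates use symmetry. They are needed only for uniqueness.

\begin{prop}\label{energy}
If $X$ is symmetric, then $\iint u\,\eta\,e^{-U_T}\le1$.
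\end{prop}

\begin{proof}
By monotone convergence, and since $U^n_T\le U_T$, it suffices to treat
$(u^n,\eta^n)$. We drop the index $n$ and put $\lambda=1/n$. Let
\[ V_t=U_T-U_t\ge0,\qquad \Psi(r)=1-e^{-r}, \]
so that $L_\lambda V_t=u_T-u_t$. The operator $\tilde Q_s=e^{-\lambda s}Q_s$
is given by a sub-Markov kernel, and $\Psi$ is concave with $\Psi(0)=0$.
Therefore
\[ \tilde Q_s\Psi(V_t)-\Psi(V_t)\le e^{-V_t}(\tilde Q_sV_t-V_t). \]
Multiply by a bounded nonnegative $H\in D(L)$, integrate, use symmetry,
divide by $s$ and let $s\to0$. We obtain
\begin{equation}\label{kato}
\br{L_\lambda H,\Psi(V_t)}\le\br{H,e^{-V_t}(u_T-u_t)} .
\end{equation}
For $r<t$ take $H=U_t-U_r$, for which $L_\lambda H=u_t-u_r$. Then
\begin{align*}
\br{u_t,\Psi(V_t)}-\br{u_r,\Psi(V_r)}
&=\br{u_t-u_r,\Psi(V_t)}+\br{u_r,\Psi(V_t)-\Psi(V_r)}\\
&\le\int_r^t\br{\eta_s,\;e^{-V_t}(u_T-u_t)-e^{-V_s}u_r}\,ds .
\end{align*}
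Sum over a partition of $[0,T]$ and let its mesh tend to zero. Since $u$ is
continuous in $L^1$ and $\eta$ is bounded, we get
\[ -\br{u_0,\Psi(U_T)}\le\int_0^T\br{\eta_te^{-V_t},u_T-2u_t}\,dt
=\br{u_T,\Psi(U_T)}-2\iint u\eta e^{-V} . \]
The claim follows from $\Psi\le1$ and $V_t\le U_T$.
\end{proof}

For a Borel set $F\subset E$ define the stopping time
\[ \tau_F=\inf\Big\{s\ge0:\ \int_0^s1_{E\setminus F}(X_r)\,dr>0\Big\}. \]

\begin{prop}\label{nest}
Let $X$ be symmetric and $F_k=\{U_T\le k\}$. Then $\tau_{F_k}\uparrow\infty$
$\P$-a.s.
\end{prop}

\begin{proof}
Under $\P$ the process spends zero time in any given $m$-null set. We have
to show that $U_T(X_s)$ is a.s.\ essentially bounded on bounded intervals.
Put $\lambda=1/n$ and $f=u_0\wedge n-u^n_T$. By \eqref{En} and symmetry, a
version of $U^n_T$ is given by
$U^n_T(x)=\E_x\int_0^\infty e^{-\lambda s}f(X_s)\,ds$. For this version,
$U^n_T(X_s)$ is right continuous, hence nonnegative for all $s$, and
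\[ N_s=e^{-\lambda s}U^n_T(X_s)+\int_0^se^{-\lambda r}f(X_r)\,dr \]
is a martingale.

The process $D_s=\int_0^su_T(X_r)\,dr$ is finite a.s., because
$\int\E_xD_s\,m(dx)\le s$. Let $\sigma_c$ be the time at which it reaches
$c$. For $s\le\sigma_c$ we have $N_s+c\ge e^{-s}U^n_T(X_s)\ge0$. Apply
Doob's inequality to $N_{\cdot\wedge\sigma_c}+c$ and let $n\to\infty$:
\[ \P\Big(\mathop{\rm ess\,sup}_{s\le\sigma_c}e^{-s}U_T(X_s)>k\ \Big|\ X_0
\Big)\le\frac{U_T(X_0)+c}{k}. \]
By Proposition \ref{weak}, $U_T(X_0)<\infty$ a.s. Let $k\to\infty$ and then
$c\to\infty$.
\end{proof}

\section{The probabilistic representation}

\begin{defi}\label{clock}
A {\bf clock} is a nondecreasing process $(A_t)_{t<T}$ with values in
$[0,\infty]$, defined on an extension, such that every $A_t$ is a randomized
stopping time and the first line of \eqref{TC} holds a.s.\ for all $t<T$. It
is a {\bf representing clock} if the second line also holds for all $t<T$.
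\end{defi}

Recall that $a(t,\partial)=0$. A clock therefore cannot jump to $\infty$ and
cannot exceed $\zeta$. Its paths are continuous in $[0,\infty]$, and locally
absolutely continuous while finite. Also, $t\mapsto X_{A_t}$ is right
continuous.

\subsection{Existence}

For $\alpha\in\sha$, let $\alpha^*(s)={\rm Leb}\{t<T:\alpha_t\le s\}$. Then
$\alpha^*(s)<t$ if and only if $s<\alpha_t$, and convergence in $\sha$
implies a.e.\ convergence of $\alpha^*$. For functions $f$ on
$[0,T[\times E$, extended by zero, functions $\gamma$ on $\R_+$, and
$h\ge0$, set
\begin{align*}
I(\alpha;f,\gamma)&=\int_0^Tf(t,X_{\alpha_t})\,\gamma(\alpha_t)\,dt,\\
J_h(\alpha;f,\gamma)&=\int_0^1dz\int_0^\infty
f(\alpha^*(s)+zh,X_s)\,\gamma(s)\,ds .
\end{align*}
Thus $I$ and $J_0$ integrate along the graph of $\alpha$ with respect to
$dt$ and $ds$. The equation to be proved is $\eta\,dt=u\,ds$.

By Proposition \ref{weak} we can fix a Borel function $g$ on $E$ with
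$0<g\le1$ and $gU_T\in L^1$.

\begin{prop}\label{closure}
Let $A^n$ be $\sha$-valued random variables such that each $A^n_t$ is a
randomized stopping time. Let $h_n,\lambda_n\ge0$ tend to zero, and let
$\varrho^n_s=\kappa_n(X_0)e^{-\lambda_ns}$, where $0\le\kappa_n\le1$ and
$\kappa_n(X_0)\to1$ a.s. Suppose that there are nonnegative Borel functions
$\tilde u^n,\tilde\eta^n$ with the following properties.
\begin{itemize}
\item[(a)] For all Borel $f\ge0$,
\[ \E I(A^n;f,\varrho^n)=\iint f\tilde u^n,\qquad
\E J_{h_n}(A^n;f,\varrho^n)=\iint f\tilde\eta^n . \]
\item[(b)] $\iint\big(|\tilde u^n-u|+g|\tilde\eta^n-\eta|\big)\to0$.
\item[(c)] If $\gamma\in C_c(\R_+)$ and
$|f_n|(\tilde u^n+\tilde\eta^n)\le1$, then
\[ \E\big|I(A^n;f_n\tilde\eta^n,\gamma)
-J_{h_n}(A^n;f_n\tilde u^n,\gamma)\big|\to0 . \]
\end{itemize}
Then, for every limit $A$ given by Lemma \ref{stable}, $A\wedge\zeta$ is a
representing clock.
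\end{prop}

\begin{proof}
We work along the subsequence.

{\it Step 1: $A_t$ is a randomized stopping time.} Let $\phi$ be continuous
on $[0,\infty]$ and vanish on $[s,\infty]$. Then
$\E[\int_r^t\phi(A^n_{t'})\,dt'\,|\,\shf]$ is $\shf_s$-measurable. It
converges weakly in $L^2(\P)$ to the same expression for $A$. Divide by
$t-r$ and let $r\uparrow t$. It follows that $\E[\phi(A_t)\,|\,\shf]$ is
$\shf_s$-measurable. Hence $A_t$ is a randomized stopping time, and so is
$A_t\wedge\zeta$.

{\it Step 2: convergence of $I$ and $J$.} Write $Z_n\leadsto Z$ if for
every $\varepsilon>0$ there is an integrand $\Xi$ with
\[ \limsup_n\E|Z_n-\Xi(A^n)|\le\varepsilon,\qquad
\E|Z-\Xi(A)|\le\varepsilon . \]
This relation is linear, and it implies $\E|Z_n|\to\E|Z|$. We claim that for
bounded Borel $f$ and $\gamma\in C_c(\R_+)$
\begin{equation}\label{conv}
I(A^n;f,\gamma)\leadsto I(A;f,\gamma),\qquad
J_{h_n}(A^n;fg,\gamma)\leadsto J_0(A;fg,\gamma).
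\end{equation}
Note that $\varrho^n\to1$ a.s., uniformly on the support of $\gamma$. Inserting
or removing this weight in bounded functionals therefore costs $o(1)$ in
$L^1(\P)$. We use this without further mention.

First let $f$ be bounded, Lipschitz, and zero for $t$ near $T$. Then
$J_0(\,\cdot\,;fg,\gamma)$ is an integrand, and $J_h-J_0\to0$ uniformly. In
$I$, replace $f(t,X_s)$ by $\delta^{-1}\int_s^{s+\delta}f(t,X_r)\,dr$. This
is continuous in $s$, so we obtain an integrand. By \eqref{SM} and (a), the
mean error at $A^n$ is at most
$\norm\gamma_\infty\iint\omega_\delta\,\tilde u^n+o(1)$, where
\[ \omega_\delta(t,x)=\frac1\delta\int_0^\delta\E_x|f(t,X_r)-f(t,x)|\,dr . \]
By right continuity of $X$, $\omega_\delta\to0$ boundedly as $\delta\to0$,
and the error at $A$ tends to zero as well. In view of (b), this proves
\eqref{conv} for such $f$.

Take such an $f\ge0$ and let $\gamma\uparrow1$. By (a) and (b),
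\begin{equation}\label{dom}
\E I(A;f,1)\le\iint fu,\qquad \E J_0(A;fg,1)\le\iint fg\eta .
\end{equation}
The measures on the right are finite. By outer regularity, \eqref{dom} holds
for all Borel $f\ge0$. Now approximate a bounded Borel $f$ in
$L^1((u+g\eta)\,dt\,dm)$ by functions of the type just treated. The errors
are controlled by (a), (b) and \eqref{dom}, and \eqref{conv} follows.

{\it Step 3: the equation.} Put $b=g\eta/(1+u+\eta)$ and
$c=gu/(1+u+\eta)$. Let $\psi\in C([0,T])$ with $|\psi|\le1$, and apply (c)
with $f_n=\psi g/(1+\tilde u^n+\tilde\eta^n)$. By (a) and (b), we may
replace $f_n\tilde\eta^n$ by $\psi b$ and $f_n\tilde u^n$ by $\psi c$. Then
\eqref{conv} gives
\[ I(A;\psi b,\gamma)=J_0(A;\psi c,\gamma)\quad\text{a.s.} \]
Let $\pi$ and $\pi^*$ be the restrictions to $[0,T[\times\R_+$ of the images
of Lebesgue measure under $t\mapsto(t,A_t)$ and $s\mapsto(A^*(s),s)$. Using
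countably many $\psi$ and $\gamma$, we find that a.s.
\[ b(t,X_s)\,\pi(dt,ds)=c(t,X_s)\,\pi^*(dt,ds). \]
Since $\eta=0$ on $\{u=0\}$, \eqref{dom} shows that a.s.\ $c(t,X_s)>0$
holds $\pi^*$-a.e.\ on $\{s<\zeta\}$. Hence
$1_{\{s<\zeta\}}\pi^*=a(t,X_s)\,\pi$. Evaluating both sides on
$[0,t[\times\R_+$ yields
\[ A_t\wedge\zeta=\int_0^ta(r,X_{A_r})\,dr,\qquad t<T. \]
As $X_{A_r}=X_{A_r\wedge\zeta}$, the process $A\wedge\zeta$ is a clock.

{\it Step 4: the marginals.} We show that the first inequality in
\eqref{dom} is an equality. It is enough to do so for $f=1$. By \eqref{conv},
(a) and (b), this follows from
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_n\int_0^T
\E\big[\varrho^n_{A^n_t};\ R<A^n_t<\zeta\big]\,dt=0 .
\end{equation}
To prove \eqref{tight}, put $\Gamma_s=\int_0^sg(X_r)\,dr$ and $S=A^n_t$, and
fix $\delta,K>0$. There are three cases.
\begin{itemize}
\item $\Gamma_\infty-\Gamma_S\le\delta$. By \eqref{SM}, (a) and (b), this
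contributes in the limit at most $\iint u\,\P_\cdot(\Gamma_\infty\le\delta)$.
The latter tends to zero with $\delta$, because $g>0$.
\item $\Gamma_S>K$. For $t\le T-h_n$ we have
$\varrho^n_S\Gamma_S\le J_{h_n}(A^n;g,\varrho^n)$. So this contributes in
the limit at most $TK^{-1}\iint g\eta$.
\item Otherwise $\Gamma_R\le K$ and $\Gamma_\infty-\Gamma_R>\delta$. This
event does not depend on $n$ or $t$, and it decreases to the empty set as
$R\to\infty$.
\end{itemize}
This proves \eqref{tight}. Thus $X_{A_t}$ has law $u_tm$ on $E$ for a.e.\
$t$. The same holds for every $t<T$, because $X_{A_t}$ is right continuous
and $u\in C(\R_+;L^1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Let $\lambda_n=1/n$ and $\kappa_n=1\wedge(n/u_0)$. Take $h=h_n=T/K$ and put
$H_k=U^n_{kh}-U^n_{(k-1)h}$ for $1\le k\le K$. By \eqref{En},
\[ u^n_{kh}-L_{1/n}H_k=u^n_{(k-1)h}. \]
Choose $K\ge n$ so large that the step functions with values $u^n_{kh}$ and
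$H_k/h$ on $\Delta_k=\,](k-1)h,kh]$ are within $1/n$ of $u^n$ and $\eta^n$
in $L^1(]0,T[\times E)$.

Given bounded rates $q_1,\dots,q_K$, define
\[ \tilde v_0=u_0\wedge n,\qquad \tilde H_k=R_{q_k}\tilde v_{k-1},\qquad
\tilde v_k=q_k\tilde H_k . \]
By Lemma \ref{rate} and \eqref{mass}, the rates can be chosen so that all
$\tilde v_k-u^n_{kh}$ and $\tilde H_k-H_k$ are as small in $L^1$ as we wish.
Let $\tilde u^n=\tilde v_k$ and $\tilde\eta^n=\tilde H_k/h$ on $\Delta_k$.
Since $u^n\uparrow u$ and $\eta^n\uparrow\eta$, we can thus ensure (b).

Let $S_0=0$, and obtain $S_k$ from $S_{k-1}$ as in Remark \ref{step}, with
rate $q_k$ and a new independent exponential variable. These are randomized
stopping times. Put $A^n_t=S_k$ for $t\in\Delta_k$. Then
\[ J_h(A^n;f,\gamma)=\sum_{k=1}^K\frac1h\int_{\Delta_k}dt
\int_{S_{k-1}}^{S_k}f(t,X_s)\,\gamma(s)\,ds, \]
and (a) follows from \eqref{FK} by induction.

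Finally, $\tilde u^n=hq_k\tilde\eta^n$ on $\Delta_k$. Hence the difference
in (c) is the sum over $k$ of the variables \eqref{comp}, with
\[ \xi(s)=\gamma(s)\int_{\Delta_k}(f_n\tilde\eta^n)(t,X_s)\,dt,\qquad
|\xi|\le h\norm\gamma_\infty . \]
Given $X$, these are martingale differences. Their sum has second moment at
most $Th\norm\gamma_\infty^2$, which proves (c). Proposition \ref{closure}
now provides a representing clock.
\end{proof}

\subsection{Pathwise uniqueness}

\begin{prop}\label{unique}
Let $X$ be symmetric. Let $A$ and $A'$ be representing clocks on the same
extension which are conditionally independent given $\shf$. Then $A=A'$ a.s.
\end{prop}

\begin{proof}
{\it Step 1: ordering the clocks.} Let $A^-=A\wedge A'$ and
$A^+=A\vee A'$. By conditional independence, $A^\pm_t$ are randomized
stopping times. The derivatives of two absolutely continuous functions agree
a.e.\ on the set where the functions agree. So $A^\pm$ satisfy the first line
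of \eqref{TC} while they are finite, and then for all $t$ by continuity.
Thus they are clocks. The laws of $X_{A^-_t}$ and $X_{A^+_t}$ on $E$ add up
to $2u_tm$.

{\it Step 2: localization.} Fix $k$ and let $F=\{U_T\le k\}$, $\tau=\tau_F$
and $M_s=e^{-s}1_{\{s<\tau\}}$. By Proposition \ref{energy},
\begin{equation}\label{loc}
\iint1_F\,u\eta\le e^k .
\end{equation}
Define
\[ Gf(x)=\E_x\int_0^\infty M_sf(X_s)\,ds . \]
By the Feynman--Kac formula, $G$ is the strong limit in $L^2$ of
$(1+j1_{E\setminus F}-L)^{-1}$ as $j\to\infty$. So $G$ is self-adjoint and
$0\le G\le1$ as an operator. It follows that
\begin{equation}\label{pos}
\br{w,Gw}\ge\norm{Gw}_2^2 .
\end{equation}
By truncation, symmetry and \eqref{pos} extend to all $w\in L^1$ with $G|w|$
essentially bounded.

Let $\kappa=1\wedge(1/u_0(X_0))>0$, and define jointly measurable densities
$v^\pm$ by
\[ v^\pm_t\,m=\E\big[\kappa M_{A^\pm_t};\ X_{A^\pm_t}\in\cdot\,\big]
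\quad\text{on }E . \]
On $\{S<\tau\}$ the time $\tau-S$ is the functional $\tau_F$ of the shifted
path. Hence \eqref{SM} and symmetry give, for $f\ge0$,
\begin{equation}\label{pot}
\br{Gv^\pm_t,f}=\E\Big[\kappa\int_{A^\pm_t}^\infty M_sf(X_s)\,ds\Big].
\end{equation}
The substitution $s=A^\pm_r$ gives
$\E[\kappa\int_0^{A^\pm_t}M_sf(X_s)\,ds]=\int_0^t\br{a_rv^\pm_r,f}\,dr$.
Adding this to \eqref{pot}, we obtain
\begin{equation}\label{lin}
Gv^\pm_t+\int_0^ta_rv^\pm_r\,dr=G(u_0\wedge1)\le1\quad\text{a.e.}
\end{equation}

Next, $G1_{E\setminus F}=0$, so by symmetry $G1=0$ a.e.\ outside $F$. On the
other hand, \eqref{SM} shows that $G1(X_S)>0$ a.s.\ on
$\{S<\tau\wedge\zeta\}$ for every randomized stopping time $S$. Thus
$v^\pm_t$ vanish outside $F$. Consequently $w=v^--v^+$ satisfies
\begin{equation}\label{wb}
|w|\le2u1_F,\qquad |aw|\le2\eta1_F,\qquad Gw_t=-\int_0^ta_rw_r\,dr .
\end{equation}

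{\it Step 3: the energy.} Extend $u,\eta,a,w$ by zero to negative times, and
put $e(t)=\br{w_t,Gw_t}$. This function is bounded, by \eqref{lin}. By
symmetry and \eqref{wb},
\[ e(t+h)-e(t)=-\int_t^{t+h}\br{w_{t+h}+w_t,\ a_rw_r}\,dr . \]
Integrating over $t<t_1$, where $t_1+h<T$, we get
\begin{equation}\label{avg}
\frac1h\int_{t_1}^{t_1+h}e(t)\,dt
=-\int_0^1dz\int_{-\infty}^{t_1}\br{w_{t+h}+w_t,\ (aw)_{t+zh}}\,dt .
\end{equation}
Here the monotonicity of $\beta$ enters. Any two points $(r,b)$ and
$(r',b')$ of its graph over $\R_+$ satisfy $r'b\le rb+r'b'$. By \eqref{wb},
therefore,
\[ |w_{t'}|\,|(aw)_r|\le4\cdot1_F\big((u\eta)_{t'}+(u\eta)_r\big)
\quad\text{a.e.} \]
By \eqref{loc} and the continuity of translations, the resulting majorants
in \eqref{avg} converge in $L^1(dz\,dt\,dm)$ as $h\to0$. Moreover $w$ and
$aw$ are integrable, so the integrand converges to $2aw^2$ locally in
measure. The generalized dominated convergence theorem gives
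\[ e(t_1)=-2\int_0^{t_1}\!\!\int aw^2\,dm\,dt\le0\qquad
\text{for a.e. }t_1<T . \]

By \eqref{pos}, $Gw_t=0$ for a.e.\ $t$. For such $t$, \eqref{pot} with
$f=1_E$ reads
\[ \E\Big[\kappa\int_{A^-_t}^{A^+_t}e^{-s}
1_{\{s<\tau\wedge\zeta\}}\,ds\Big]=0 . \]
Since $A^+\le\zeta$, we have $A^-_t\wedge\tau=A^+_t\wedge\tau$ a.s. Let
$k\to\infty$ and apply Proposition \ref{nest}. Then $A_t=A'_t$ a.s.\ for
a.e.\ $t$, and continuity concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
We argue as in the Yamada--Watanabe theorem. By part 1 there is a
representing clock. Let $\Lambda(\omega,\cdot)$ be its conditional law on
$\sha$ given $\shf$, and let $\Lambda'$ be that of any representing clock.
Apply Proposition \ref{unique} under the measure
\[ \P(d\omega)\,\Lambda(\omega,d\alpha)\,\Lambda'(\omega,d\alpha') . \]
For a.e.\ $\omega$ the product measure is carried by the diagonal. Hence
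$\Lambda(\omega,\cdot)=\Lambda'(\omega,\cdot)=\delta_{A(\omega)}$ for an
$\shf$-measurable $A$. Definition \ref{Drand} now says that
$\{A_t<s\}\in\shf_s$ for all $s$. So $A_t$ is an $(\shf_s)$-stopping time.
\end{proof}

By uniqueness the clocks for different $T$ are consistent. In the symmetric
case, $A$ is thus defined on all of $\R_+$.

\subsection{The stochastic differential equation and stability}

\begin{proof}[Proof of Corollary \ref{CBM}]
Let $X=B$ be Brownian motion. Then $\zeta=\infty$ and
$\P(A_t<\infty)=\int u_t\,dx$. If $\Phi$ is bounded, so is $a$; then $A_t$
is finite and the mass is conserved.

Under the hypothesis of the corollary, $A$ is a finite continuous time
change. Put $Y=B_A$. Then $Y-Y_0$ is a continuous local martingale with
\[ [Y^i,Y^j]_t=\delta_{ij}\int_0^ta(r,Y_r)\,dr, \]
see \cite[Section V.1]{RY}. Take an independent Brownian motion $W'$ and set
\[ dW_t=(a^{-1/2}1_{\{a>0\}})(t,Y_t)\,dY_t+1_{\{a(t,Y_t)=0\}}\,dW'_t . \]
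By L\'evy's theorem $W$ is a Brownian motion, and \eqref{SDE} holds.

Conversely, let $Y$ solve \eqref{SDE} and put $A'_t=\int_0^ta(r,Y_r)\,dr$.
By the Dambis--Dubins--Schwarz theorem \cite[Section V.1]{RY}, on an
enlarged space $Y=B_{A'}$, where $B$ is a Brownian motion started at $Y_0$
in a filtration for which every $A'_t$ is a stopping time. So $A'$ is a
representing clock. By Theorem \ref{main}, it equals the functional $A$ of
$B$. This also determines the law of $Y$.
\end{proof}

\begin{rem}
In \cite[Definition 5.1]{BRR11} the diffusion coefficient may be any section
$\chi$ of $\Phi(u)$. By It\^o's formula $(u,\chi^2u)$ then solves
\eqref{PME}, so $\chi^2u=\eta$ by the uniqueness recalled in Remark
\ref{ident}. Hence Corollary \ref{CBM} contains \cite[Theorem 5.4]{BRR11},
without either of its two conditions.
\end{rem}

Finally, the clock depends continuously on the solution, along the same path
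of $X$.

\begin{cor}
Let $X$ be symmetric. Let $(u^{(n)},\eta^{(n)})$ and $A^{(n)}$ be the
solutions and representing clocks for coefficients $\beta_n$ as in
Assumption \ref{A}, with the same $u_0$. If
$\iint(|u^{(n)}-u|+|\eta^{(n)}-\eta|)\to0$, then $A^{(n)}\to A$ in
probability, locally uniformly on $[0,T[$ as $[0,\infty]$-valued functions.
\end{cor}

\begin{proof}
Proposition \ref{closure} applies with $h_n=0$ and $\varrho^n=1$. Indeed,
(b) is assumed, while (a) and (c) follow from the substitution
$s=A^{(n)}_t$. Every limit is at most $\zeta$, so it is a representing clock
and equals $A$. Since $A$ is $\shf$-measurable, the distance
${\rm dist}_\sha(\alpha,A(\omega))$ is an integrand. Hence $A^{(n)}\to A$ in
probability in $\sha$. Monotone functions which converge to a continuous
limit do so locally uniformly.
\end{proof}

\end{document}
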